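\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}_2}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}

\title{Hecke operators and heights of abelian varieties of $\GL$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of von K\"anel's effective Shafarevich theorem for
abelian varieties of product $\GL$-type, and of his bounds for integral
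points on moduli schemes of elliptic curves. One elementary estimate for the
height of the abelian variety attached to a newform replaces both the Arakelov
theory and the theory of the modular degree in the original arguments.
Modularity, conductor bounds and isogeny estimates remain as inputs. The
exponent in the height bound drops from $24$ to $2+\epsilon$.
\end{abstract}

\section{Introduction}

Modularity places every simple abelian variety over $\QQ$ of $\GL$-type, up to
isogeny, inside a modular Jacobian. Von K\"anel \cite{vK} turned this into
explicit Diophantine finiteness results, namely Theorems A, B and C of his
paper. We derive all three, with the same or better constants, from a single
height inequality whose proof is essentially linear algebra on cusp forms.

\subsection{Moduli schemes of elliptic curves}

Let $T\subseteq S$ be non-empty open subschemes of $\Spec(\ZZ)$. Write $N_S$
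and $N_T$ for the products of the primes missing from $S$ and $T$, and put
$\nu_T=12^3N_T^2$. Let $Y=M(\mathcal P)$ be an $S$-scheme representing a moduli
problem $\mathcal P$ of elliptic curves. Thus a point $P\in Y(T)$ is given by
the isomorphism class of a pair $(E,\alpha)$, with $E$ an elliptic curve over
$T$ and $\alpha\in\mathcal P(E/T)$. Let $h_M(P)$ be the relative Faltings
height of $E_\QQ$, and put $|\mathcal P|_T=\sup_E|\mathcal P(E/T)|$.

\begin{thmA}
\textup{(i)} One has
$|Y(T)|\le\frac23|\mathcal P|_T\,\nu_T\prod_{p\mid\nu_T}(1+1/p)$.

\textup{(ii)} Every $P\in Y(T)$ satisfies
$h_M(P)\le\frac14\nu_T(\log\nu_T)^2+3$.
\end{thmA}

In \cite{vK} the last constant is $9$. The proof there bounds the modular
degree by the congruence number, using a theorem of Ribet, and then estimates
the congruence number. Murty--Pasten \cite{MP} found a similar argument
independently. Pasten \cite{P1,P2} later obtained asymptotically sharper height
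bounds for elliptic curves, so in dimension one our contribution concerns only
the proof.

\subsection{The Shafarevich conjecture for product $\GL$-type}

Let $A$ be an abelian scheme over $S$ of relative dimension $g\ge1$. It is
\emph{of $\GL$-type} if $\End(A)\otimes\QQ$ contains a number field of degree
$g$, and \emph{of product $\GL$-type} if it is isogenous to a product of such
schemes. Let $h$ and $h_F$ be the relative and the stable Faltings height, and
put
\[
\nu=(8g)^{4g}N_S^2 .
\]

\begin{thmB}
Suppose that $A$ is of product $\GL$-type. Then
\[
h_F(A)\le h(A)\le 3g^3\nu(\log\nu)^2 .
\]
In particular $h_F(A)\le(3g)^{144g}N_S^{24}$.
\end{thmB}

\begin{thmC}
Up to isomorphism there are at most $(14g)^{(9g)^6}N_S^{(18g)^4}$ abelian
schemes over $S$ of relative dimension $g$ and of product $\GL$-type.
\end{thmC}

The last inequality of Theorem B is the one proved in \cite{vK}. The work of
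von K\"anel--Kret \cite{KK1,KK2} on Hilbert moduli schemes builds on it, and we
know of no other approach to it in the literature.

\subsection{Principal ideas}

The proof of Theorem B in \cite{vK} starts by bounding the height of the whole
Jacobian $J_1(N)$, using Javanpeykar's theorem \cite{Ja} on Arakelov invariants
of Belyi curves. To descend to a simple factor, it applies the isogeny theorem
to $J_1(N)$ and Bost's lower bound \cite{Bo} to a complementary factor. A
second application of the isogeny theorem then leads to $A$.

We keep only this last step, and we estimate the factor directly. Let $f$ be a
newform whose coefficient field has degree $d$, and let $J$ be the Jacobian of
a modular curve of genus $\gamma$ which carries $f$. We write down a small
integral Hecke operator $t$ that kills everything orthogonal to the conjugates
of $f$. For $B=tJ$, a change of variables gives
\begin{equation}\label{eq:identity}
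e^{2h(B)}=\frac{|\delta|^2}{m\,G}.
\end{equation}
Here $\delta$ is the determinant of $t$ on the differentials of $B$, the number
$m$ is the volume of $B(\CC)$ inside $J(\CC)$, and $G$ is the Gram determinant
of $d$ cusp forms with integer coefficients. The trivial bound for Hecke
eigenvalues controls $\delta$. The volume $m$ is a positive integer and can be
dropped. Integration over a disc around the cusp $\infty$ bounds $G$ from
below. The outcome is $h(B)\le 3d\gamma\log(3\gamma)$.

Several ideas here come from earlier work. For $d=1$, the identity
\eqref{eq:identity} is a variant of the formula relating height and modular
degree used by Frey \cite{Fr}. The integrality argument is Edixhoven's
\cite{Ed}, as extended in \cite{CES,ARS}. Integral $q$-expansions were used to
bound the heights of certain full modular Jacobians by Ullmo \cite{Ul} and by
Edixhoven--de Jong \cite[Chapter 11]{EC}. Hecke operators that kill the other
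eigenforms appear in Pasten's bound for the modular degree of an elliptic curve
\cite[\S5]{P1}, which is the closest precedent for our $t$. What we add is
their combination through \eqref{eq:identity}, which works in every dimension
and at every level. The deductions of Theorems A, B and C from the height
estimate follow the pattern of \cite{vK}, but no result of that paper is used.

\subsection{Plan of the paper}

Section \ref{sec:heights} states the general results on abelian varieties that
we quote. Section \ref{sec:modular} recalls standard facts on newforms. Section
\ref{sec:key} proves the height estimate. Theorem A is deduced in Section
\ref{sec:A}, and Theorems B and C in Section \ref{sec:BC}.

\subsection{Conventions and notations}

Abelian varieties and their morphisms are defined over $\QQ$, and ``simple''
means simple over $\QQ$. An abelian scheme over $S$ is the N\'eron model of its
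generic fiber, so it is determined by that fiber; its heights are by definition
those of that fiber. We write $\rad(n)$ for the radical of $n$ and
$\psi(n)=n\prod_{p\mid n}(1+1/p)$. Expanding the product gives
\begin{equation}\label{eq:psi}
\psi(n)\le n\bigl(1+\log\rad(n)\bigr).
\end{equation}

\section{Heights, isogenies and conductors}\label{sec:heights}

In this section $A$ and $B$ are abelian varieties of dimension $g\ge1$. All
results quoted here are also inputs of \cite{vK}.

\subsection{Faltings heights}

For a holomorphic $g$-form $\omega$ on $A(\CC)$ put
$\|\omega\|^2=2^{-g}\int_{A(\CC)}|\omega\wedge\bar\omega|$. A \emph{N\'eron
differential} of $A$ is an invariant $1$-form on its N\'eron model over $\ZZ$.
If $\omega_1,\dots,\omega_g$ is a $\ZZ$-basis of these, then
\[
h(A)=-\log\|\omega_A\|,\qquad \omega_A=\omega_1\wedge\dots\wedge\omega_g .
\]
This height is additive on products, and $h_F(A)\le h(A)$; see \cite{Fa}.

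\subsection{Isogenies}

An isogeny $\varphi:B\to A$ extends to the N\'eron models, so
$\varphi^*\omega_A$ is a nonzero integer multiple of $\omega_B$. As
$\|\varphi^*\omega_A\|^2=\deg(\varphi)\|\omega_A\|^2$, we get
\begin{equation}\label{eq:isog}
h(A)\le h(B)+\tfrac12\log\deg(\varphi).
\end{equation}
We use the isogeny theorem of Masser--W\"ustholz \cite{MW} in the form of
Gaudron--R\'emond \cite[Th\'eor\`eme 1.4]{GR}: if $A$ and $B$ are isogenous,
then there is an isogeny $B\to A$ of degree at most
\begin{equation}\label{eq:GR}
\kappa(B)=\Bigl((14g)^{64g^2}\max\bigl(h_F(B),1\bigr)^2\Bigr)^{1024g^3}.
\end{equation}
For Theorem A we use instead the theorem of Mazur--Kenku \cite{Ma,Ke}: an
isogeny class of elliptic curves over $\QQ$ consists of at most $8$ isomorphism
classes, and any two of its members are linked by an isogeny of degree at most
$163$.

\subsection{Conductors}

The conductor $N_A$ of $A$ is invariant under isogenies and multiplicative on
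products. Its prime divisors are the primes of bad reduction. For a prime $p$,
let $n=\lfloor 2g/(p-1)\rfloor$ have the expansion $n=\sum r_ip^i$ in base $p$.
Brumer--Kramer \cite[Theorem 6.2]{BK} proved that
\begin{equation}\label{eq:BK}
\ord_p(N_A)\le 2g+pn+(p-1)\sum i\,r_ip^i .
\end{equation}

\section{Newforms and modular curves}\label{sec:modular}

We first fix notation for cusp forms, referring to \cite{DI,DS} and
\cite[Chapter 7]{Sh} for the standard facts. We then recall the modularity
theorem and bound the level.

\subsection{Cusp forms}\label{sec:cusp}

Let $f$ be a normalized newform of weight $2$, level $N$ and character
$\varepsilon$. Then $N\ge11$ and $\varepsilon(-1)=1$. Let $F$ be the field
generated by the coefficients of $f$, let $d=[F:\QQ]$, and let $k$ be the order
of $\varepsilon$. The values of $\varepsilon$ lie in $F$, and the $k$-th
cyclotomic field has degree at least $\sqrt{k/2}$. Hence $k\le2d^2$.

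We use the model of $X_1(N)$ over $\QQ$ that classifies embeddings
$\mu_N\hookrightarrow E$, on which the cusp $\infty$ is rational. Let $X$ be
its quotient by the diamond operators in $\ker\varepsilon$. This is the modular
curve of a subgroup $\Gamma\subseteq\Gamma_0(N)$ of index $k$ containing $-1$.
It has at least two cusps, so its genus $\gamma$ satisfies
\begin{equation}\label{eq:genus}
\gamma\le\tfrac1{12}[\mathrm{SL}_2(\ZZ):\Gamma]=\tfrac1{12}k\psi(N).
\end{equation}
Embed $X$ in its Jacobian $J$ by means of $\infty$. We identify
$V=S_2(\Gamma)$ with the holomorphic differentials on $X(\CC)$, and with those
on $J(\CC)$. For $\eta,\eta'\in V$ write
\[
\eta=\sum_{n\ge1}a_n(\eta)q^n\frac{dq}{q},\qquad
(\eta,\eta')=\frac i2\int_{X(\CC)}\eta\wedge\overline{\eta'} .
\]
A nonzero $\eta$ has $2\gamma-2$ zeros, and $q$ is a local parameter at
$\infty$. Therefore
\begin{equation}\label{eq:order}
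\eta\ne0\quad\Longrightarrow\quad a_n(\eta)\ne0\ \text{ for some }n\le2\gamma .
\end{equation}

The Hecke operators $T_n$, $n\ge1$, commute, are induced by endomorphisms of
$J$, and satisfy $a_1(T_n\eta)=a_n(\eta)$. On the upper half plane, $T_n$ is a
sum of at most $\sum_{c\mid n}c$ pullbacks by isometries. Each of them
preserves the supremum of the hyperbolic length of a differential, which is
finite for a cusp form. So the eigenvalues $\lambda_n$ of a common eigenvector
satisfy $|\lambda_n|\le\sum_{c\mid n}c$, whence
\begin{equation}\label{eq:trivial}
\sum_{n\le2\gamma}|\lambda_n|\le
\sum_{c\le2\gamma}c\,\lfloor2\gamma/c\rfloor\le4\gamma^2 .
\end{equation}
The Galois conjugates of $f$ are newforms, and they span a subspace
$W\subseteq V$ of dimension $d$. Its orthogonal complement $W^\perp$ is spanned
by the oldforms and the remaining newforms. Thus $W$ and $W^\perp$ are stable
under all $T_n$.

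\subsection{Modularity and the level}\label{sec:level}

Shimura's abelian variety $A_f$ is the quotient of $J_1(N)$, with connected
kernel, whose differentials pull back to $W$. (The two usual $\QQ$-models of
$X_1(N)$ give the same $A_f$: the Fricke involution exchanges them and
preserves $W$.) It has dimension $d$, and by Carayol \cite{Ca} its conductor
is $N^d$.

We use modularity in the following form. Each simple isogeny factor of an
abelian variety of $\GL$-type is again of $\GL$-type and is isogenous to some
$A_f$. This is Ribet's consequence \cite[Theorem 2.1 and its proof,
Theorem 4.4]{Ri} of Serre's conjecture, proved by Khare--Wintenberger
\cite{KW}. For an elliptic curve the statement is due to \cite{BCDT}, and then
$\varepsilon=1$.

\begin{lemma}\label{lem:level}
Let $p$ be a prime. Then $p^{\ord_p(N)}\le p^2$ if $p>2d+1$, and
$p^{\ord_p(N)}\le(8d)^2p^2$ otherwise.
\end{lemma}

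\begin{proof}
Apply \eqref{eq:BK} to $A_f$ and divide by $d$. If $p>2d+1$, then $n=0$ and we
are done. Otherwise $1\le n\le2d/(p-1)$ and $\sum ir_ip^i\le n\log_pn$, so that
$\ord_p(N)\le2+2p/(p-1)+2\log_pn$. This means
\[
p^{\ord_p(N)-2}\le\bigl(p^{1/(p-1)}\cdot pn\bigr)^2\le(2\cdot4d)^2 .\qedhere
\]
\end{proof}

\section{The height of a newform factor}\label{sec:key}

We keep the notation of Section \ref{sec:modular}. The following estimate is
the source of all our height bounds.

\begin{proposition}\label{prop:key}
There is an abelian variety $B_f$, isogenous to $A_f$, with
\[
h(B_f)\le3d\gamma\log(3\gamma).
\]
\end{proposition}

We prove it after two lemmas, which control the quantities $\delta$ and $G$ of
\eqref{eq:identity}.

\subsection{Two lemmas}

\begin{lemma}\label{lem:hecke}
There is $t\in\End(J)$ such that $t^*W^\perp=0$ and $t^*W=W$, and such that
$\delta=\det(t^*|W)$ satisfies $|\delta|\le(2\gamma)^{3d(\gamma-d)}$.
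\end{lemma}

\begin{proof}
Triangularize the $T_n$ simultaneously on $W^\perp$. Each of the $\gamma-d$
systems of diagonal entries belongs to a common eigenvector. Since
$a_1(T_n\eta)=a_n(\eta)$, the $j$-th system is $(a_n(f_j))_n$ for a normalized
eigenform $f_j\in W^\perp$. We have $f_j\ne f$, so by \eqref{eq:order} the
polynomial
\[
\prod_{j=1}^{\gamma-d}\ \sum_{n\le2\gamma}x_n\bigl(a_n(f)-a_n(f_j)\bigr)
\]
in $x_1,\dots,x_{2\gamma}$ is nonzero. Its degree is less than $\gamma$, so we
can choose integers $1\le x_n\le\gamma$ at which it does not vanish. Put
\[
u=\sum x_nT_n\in\End(J),\qquad \alpha=\sum x_na_n(f)\in F,
\]
and let $Q$ be the characteristic polynomial of $u$ on $W^\perp$. Our choice
says that $Q(\alpha)\ne0$.

The characteristic polynomial of $u$ on $V$ lies in $\ZZ[x]$, because $u$
preserves the lattice of N\'eron differentials of $J$. On $W$ it is
$\prod_\sigma(x-\sigma\alpha)\in\QQ[x]$, where $\sigma$ runs over the
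embeddings $F\hookrightarrow\CC$. Hence $Q\in\ZZ[x]$ by Gauss's lemma, and we
may set $t=Q(u)$.

By Cayley--Hamilton, $t^*$ kills $W^\perp$. Its determinant on $W$ is
$\delta=\prod_\sigma Q(\sigma\alpha)$, which is the norm of $Q(\alpha)$ and
hence nonzero. Finally, $\delta$ is a product of $d(\gamma-d)$ differences of
eigenvalues of $u$. By \eqref{eq:trivial} each eigenvalue has absolute value at
most $4\gamma^3$, so each difference has absolute value at most $(2\gamma)^3$.
\end{proof}

\begin{lemma}\label{lem:gram}
Let $\eta_1,\dots,\eta_d\in V$ be linearly independent, with all
$a_n(\eta_j)\in\ZZ$. Then their Gram determinant
$G=\det\bigl((\eta_i,\eta_j)\bigr)$ satisfies
$G\ge\bigl(\gamma^{-1}e^{-8\pi\gamma/N}\bigr)^d$.
\end{lemma}

\begin{proof}
An element of $\Gamma_0(N)$ with nonzero lower left entry sends $z$ to a point
of imaginary part at most $1/(N^2\im z)$. So two points with $\im z>1/N$ are
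$\Gamma$-equivalent only if they differ by an integer, and the disc
$|q|<e^{-2\pi/N}$ embeds in $X(\CC)$. Integrating over this disc, we obtain for
all $\eta\in V$
\begin{equation}\label{eq:disc}
(\eta,\eta)\ \ge\ \sum_{n\ge1}\frac\pi n\,e^{-4\pi n/N}|a_n(\eta)|^2
\ \ge\ \gamma^{-1}e^{-8\pi\gamma/N}\sum_{n\le2\gamma}|a_n(\eta)|^2 .
\end{equation}
Let $n_j\le2\gamma$ be the index of the first nonzero coefficient of $\eta_j$.
Row reduction over $\ZZ$ does not change $G$, so we may assume that
$n_1>\dots>n_d$. Gram--Schmidt orthogonalization gives
$G=\prod_j(\eta_j',\eta_j')$ with
$\eta_j'\in\eta_j+\sum_{i<j}\CC\eta_i$. The coefficient
$a_{n_j}(\eta_j')=a_{n_j}(\eta_j)$ is a nonzero integer. Now apply
\eqref{eq:disc} to each $\eta_j'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

\begin{proof}
1. Take $t$ from Lemma \ref{lem:hecke} and let $B=B_f$ be its image. Write
$t=\iota\circ\rho$, with $\rho:J\to B$ surjective and $\iota:B\to J$ the
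inclusion. Then $\ker\iota^*=\ker t^*=W^\perp$, and the image of $\rho^*$ is
$t^*V=W$. So the differentials of $B$ pull back to $W$ under the surjection
$J_1(N)\to J\to B$. It follows that $B$ is isogenous to $A_f$.

2. Let $\omega_1,\dots,\omega_d$ be a basis of the N\'eron differentials of
$B$. The forms $\eta_j=\rho^*\omega_j$ are a basis of $W$, and they have
integer coefficients. We recall the argument; compare \cite[Lemma 6.1.6]{CES}
and \cite[Theorem 3.4]{ARS}. Our model of $X_1(N)$ is the generic fiber of a
smooth, non-proper curve $\mathcal X$ over $\ZZ$, and $q$-expansion is pullback
along the morphism $\Spec\ZZ[[q]]\to\mathcal X$ given by the Tate curve
\cite[\S9.3, \S12.3]{DI}. By the N\'eron mapping property, the composite
$X_1(N)\to X\to J\to B$ extends to a morphism from $\mathcal X$ to the N\'eron
model of $B$. Hence $\eta_j\in\ZZ[[q]]\,dq$. Let $G$ be the Gram determinant of
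the $\eta_j$.

3. Choose an orthonormal basis $e_1,\dots,e_\gamma$ of $V$ whose first $d$
members span $W$. By Riemann's bilinear relations, the form
$\Theta=\frac i2\sum e_j\wedge\bar e_j$ on $J(\CC)$ has integral periods: it
represents the principal polarization. Since $\iota^*e_j=0$ for $j>d$, we have
\[
m:=\|\iota^*(e_1\wedge\dots\wedge e_d)\|^2=\int_{B(\CC)}\frac{\Theta^d}{d!}.
\]
The left side is positive, because $\iota^*$ is injective on $W$. The right
side is, up to sign, the Pfaffian of the integral alternating form which
$\Theta$ defines on $H_1(B(\CC),\ZZ)$. Thus $m\ge1$.

4. We compute the norm of $\iota^*(\eta_1\wedge\dots\wedge\eta_d)$ in two ways.
Expressing the $\eta_j$ in the basis $e_1,\dots,e_d$ shows that its square is
$mG$. On the other hand, $\iota^*\rho^*$ has the same determinant $\delta$ on
the differentials of $B$ as $\rho^*\iota^*=t^*$ has on $W$. So
$\iota^*(\eta_1\wedge\dots\wedge\eta_d)=\delta\,\omega_B$, and therefore
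\[
mG=|\delta|^2e^{-2h(B)} .
\]
This is \eqref{eq:identity}. Using $m\ge1$, the two lemmas and $N\ge11$, we
find
\[
h(B)\le3d(\gamma-1)\log(2\gamma)+\frac d2\log\gamma+\frac{4\pi d\gamma}{N}
\le d\gamma\Bigl(3\log(2\gamma)+\frac{4\pi}{11}\Bigr).
\]
The proposition follows, since $4\pi/11<1.2<3\log(3/2)$.
\end{proof}

\section{Integral points on moduli schemes}\label{sec:A}

Here we apply Proposition \ref{prop:key} with $d=k=1$.

\begin{proof}[Proof of Theorem A]
Let $E$ be an elliptic curve over $T$. Then $E_\QQ$ is isogenous to $A_f$ for a
newform $f$ on $\Gamma_0(N)$, where $N$ is the conductor of $E_\QQ$. Every
prime factor of $N$ divides $N_T$. Lemma \ref{lem:level} gives
$\ord_2(N)\le8$, $\ord_3(N)\le5$ and $\ord_p(N)\le2$ for $p\ge5$. Hence
$N\mid\nu_T$.

We show (i). The newforms with trivial character and level dividing $\nu_T$
are linearly independent in $S_2(\Gamma_0(\nu_T))$. As in \eqref{eq:genus},
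this space has dimension at most $\psi(\nu_T)/12$. That number therefore bounds
the number of possible isogeny classes of $E_\QQ$. By Mazur--Kenku there are at
most $\frac23\psi(\nu_T)$ curves $E$ up to isomorphism. Each of them underlies
at most $|\mathcal P|_T$ points of $Y(T)$.

We show (ii). Since $\rad(\nu_T)^2\le36N_T^2=\nu_T/48$, inequality
\eqref{eq:psi} gives $\psi(\nu_T)\le\frac12\nu_T\log\nu_T$. Then
\eqref{eq:genus} and $N\mid\nu_T$ imply
$3\gamma\le\frac18\nu_T\log\nu_T\le\nu_T^2$. Now Mazur--Kenku,
\eqref{eq:isog} and Proposition \ref{prop:key} yield
\[
h(E)\le3\gamma\log(3\gamma)+\tfrac12\log163
\le\tfrac14\nu_T(\log\nu_T)^2+3 .\qedhere
\]
\end{proof}

\section{Abelian schemes of product $\GL$-type}\label{sec:BC}

We first bound the height and then count isomorphism classes. Recall that
$\nu=(8g)^{4g}N_S^2$, and put $D=(14g)^{10g^2}N_S$. We shall use
\begin{equation}\label{eq:num}
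\nu\ge4096g^4,\qquad \nu^{1/2}\le D\le\nu^{5g},\qquad
3g^3\nu(\log\nu)^2\le\nu^2 .
\end{equation}
The first two are immediate. The third follows from
$(\log\nu)^2\le4\nu^{1/2}$ and $12g^3\le(8g)^{2g}\le\nu^{1/2}$.

\begin{proof}[Proof of Theorem B]
1. By Section \ref{sec:level}, the generic fiber $A_\QQ$ is isogenous to a
product $B=\prod_iB_{f_i}$, where the newforms $f_i$ need not be distinct. Let
$N_i,d_i,\gamma_i$ be the invariants of $f_i$, so that $\sum d_i=g$. The
conductor of $A_\QQ$ is $\prod N_i^{d_i}$, and hence all prime factors of $N_i$
divide $N_S$. There are at most $2g$ primes $p\le2g+1$, so Lemma
\ref{lem:level} gives $N_i\le\nu$.

2. The character of $f_i$ has order at most $2g^2$. By \eqref{eq:genus},
\eqref{eq:psi} and \eqref{eq:num},
\[
3\gamma_i\le\tfrac12g^2\nu(1+\log\nu)\le g^2\nu\log\nu\le\nu^2 .
\]
Summing the bounds of Proposition \ref{prop:key}, we obtain
\[
h_F(B)\le h(B)\le2g^3\nu(\log\nu)^2\le\nu^2 .
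\]

3. By \eqref{eq:GR} and $\nu^4\le(14g)^{16g^2}N_S^8$, there is an isogeny
$\varphi:B\to A_\QQ$ with
\begin{equation}\label{eq:K}
\deg(\varphi)\le\bigl((14g)^{64g^2}\nu^4\bigr)^{1024g^3}\le K:=D^{8192g^3}.
\end{equation}
From \eqref{eq:num} we get
$\frac12\log K\le5\cdot4096g^4\log\nu\le5\nu\log\nu\le\nu(\log\nu)^2$. Hence
\eqref{eq:isog} gives $h(A)\le3g^3\nu(\log\nu)^2$. This is at most
$\nu^2=(8g)^{8g}N_S^4\le(3g)^{16g}N_S^4$, which implies the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem C]
1. Fix one $B_f$ for each newform $f$. Since
$\dim S_2(\Gamma_1(N))\le N^2/12$, there are fewer than $\nu^3$ newforms of
level at most $\nu$. The variety $B$ in the previous proof is a product of at
most $g$ of the corresponding $B_f$. So there are at most
$\nu^{3g}\le D^{6g}$ possibilities for $B$.

2. By \eqref{eq:K}, the scheme $A$ is determined up to isomorphism by $B$ and a
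subgroup of order $n\le K$ of
$B(\overline\QQ)_{\mathrm{tors}}\cong(\QQ/\ZZ)^{2g}$. By duality, the subgroups
of order $n$ correspond to the sublattices of index $n$ in $\ZZ^{2g}$. In the
Hermite normal form of such a lattice there are at most $n^{2g-1}$ choices for
the diagonal, and then at most $n^{2g-1}$ for the other entries. Summing over
$n\le K$ gives at most $K^{4g}$ subgroups.

3. The number of isomorphism classes is therefore at most
\[
D^{6g}K^{4g}\le D^{32774g^4}=(14g)^{327740g^6}N_S^{32774g^4}.
\]
Since $327740<9^6$ and $32774<18^4$, the theorem follows.
\end{proof}

\end{document}
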